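\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Dom}{\mathrm{Dom}}

\title[A Short Proof of Restriction Estimates with Singular Potentials]{A Short Proof of $L^q$ Restriction Estimates for Schr\"odinger Operators with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_V=-\Delta_g+V$ be a Schr\"odinger operator with a critically singular potential on a compact Riemannian manifold. Blair and Park \cite{BP} showed that the quasimodes of $H_V$ obey the restriction estimates of Burq, G\'erard, and Tzvetkov \cite{BGT} and Hu \cite{Hu} on curves in surfaces and, for certain exponents, on submanifolds of codimension one and two. We obtain these results from one short argument that treats the estimates for $V\equiv 0$ as a black box. The argument also removes the lower restrictions on the exponent in \cite{BP} and the logarithmic losses caused there by the potential.
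\end{abstract}

\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a smooth closed Riemannian manifold of dimension $n\geq 2$, and $\Sigma\subset M$ is a smooth compact embedded submanifold, possibly with boundary, of dimension $1\leq k\leq n-1$. We are interested in the size on $\Sigma$ of eigenfunctions and quasimodes of
\begin{align*}
    H_V=-\Delta_g+V.
\end{align*}
The potential is real-valued and critically singular, meaning that
\begin{align}\label{potential}
    V\in L^{\frac n2}(M)\ \text{ if } n\geq 3,\qquad V\in\mathcal{K}(M)\ \text{ if } n=2.
\end{align}
Here the Kato class $\mathcal{K}(M)$ consists of those $V\in L^1(M)$ for which
\begin{align*}
    \sup_{x\in M}\int_{d_g(x,y)<r}h_n(d_g(x,y))|V(y)|\:dy\to 0\quad\text{as } r\to 0,
\end{align*}
with $h_2(r)=|\log r|$ and $h_n(r)=r^{2-n}$ for $n\geq 3$. Under \eqref{potential}, the quadratic form of $H_V$ defines a self-adjoint operator that is bounded from below, and $H_Vu=-\Delta_gu+Vu$ as distributions for $u\in\Dom(H_V)$; see \cite{BSS,BHSS}. For $\lambda\geq 1$ we measure quasimodes by
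\begin{align*}
    Q_\lambda(u)=\|(H_V-\lambda^2)u\|_{L^2(M)}+\lambda\|u\|_{L^2(M)}.
\end{align*}
By self-adjointness, this is equivalent to each of the two quantities used in \cite{BP}:
\begin{align}\label{equivalent}
    Q_\lambda(u)\approx\|(H_V-(\lambda+i)^2)u\|_{L^2(M)}\approx\|(H_V-\lambda^2+i\lambda)u\|_{L^2(M)}.
\end{align}

We begin with what is known for $V\equiv 0$. Put $P=\sqrt{-\Delta_g}$ and $\Pi_j=\mathbf{1}_{[j-1,j)}(P)$ for $j=1,2,\dots$. Sogge \cite{Sogge88} proved that
\begin{align}\label{Sogge}
    \|\Pi_j\|_{L^2(M)\to L^s(M)}\lesssim j^{\sigma(s)},\qquad \sigma(s)=\frac{n-1}{2}-\frac ns,\qquad \frac{2(n+1)}{n-1}\leq s\leq\infty.
\end{align}
The counterpart on $\Sigma$, due to Burq, G\'erard, and Tzvetkov \cite{BGT} and Hu \cite{Hu}, is
\begin{align}\label{BGT}
    \|\Pi_j\|_{L^2(M)\to L^q(\Sigma)}\lesssim j^{\delta(q,k)}(\log(2+j))^{\nu(q,k)},\qquad 2\leq q\leq\infty,
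\end{align}
where
\begin{align*}
    \delta(q,k)=\begin{cases}
    \frac{n-1}{4}-\frac{n-2}{2q}, & \text{if } k=n-1 \text{ and } q\leq\frac{2n}{n-1},\\
    \frac{n-1}{2}-\frac kq, & \text{otherwise},
    \end{cases}
    \qquad
    \nu(q,k)=\begin{cases}
    \frac12, & \text{if } (q,k)=(2,n-2),\\
    0, & \text{otherwise}.
    \end{cases}
\end{align*}
Two refinements for curves will be relevant. If $n=2$ and $\Sigma$ has nonvanishing geodesic curvature, the same papers give
\begin{align}\label{curved}
    \|\Pi_j\|_{L^2(M)\to L^q(\Sigma)}\lesssim j^{\frac13-\frac1{3q}},\qquad 2\leq q\leq 4.
\end{align}
If $n=3$ and $\Sigma$ is a geodesic segment (Chen and Sogge \cite{CS}) or a curve with nonvanishing geodesic curvature (Wang and Zhang \cite{WZ21}), then
\begin{align}\label{nolog}
    \|\Pi_j\|_{L^2(M)\to L^2(\Sigma)}\lesssim j^{\frac12}.
\end{align}

For singular potentials, estimates over all of $M$ were obtained by Blair, Sire, and Sogge \cite[Theorem 1.3]{BSS} and by Blair, Huang, Sire, and Sogge \cite[Theorem 1.1]{BHSS}. We need the following cases. If $V$ satisfies \eqref{potential}, $u\in\Dom(H_V)$, and $\lambda\geq 1$, then
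\begin{align}\label{ambient}
    \|u\|_{L^s(M)}\leq C_V\lambda^{\sigma(s)-1}Q_\lambda(u)\quad\text{for}\quad
    \begin{cases}
    s=\infty, & \text{if } n=2,\\
    \frac{2n}{n-2}\leq s<\infty, & \text{if } n=3,4,\\
    \frac{2n}{n-2}\leq s\leq\frac{2n}{n-4}, & \text{if } n\geq 5.
    \end{cases}
\end{align}

Starting from these results, Blair and Park \cite[Theorems 1.1--1.4]{BP} proved restriction estimates for the quasimodes of $H_V$ when $k=n-1$ or $k=n-2$. For $n\geq 3$ they bound the local part of the free resolvent from $L^p(M)$ to $L^q(\Sigma)$ on the line $\frac np-\frac kq=2$. To do so they rescale its dyadic pieces to oscillatory integral operators, and apply the theorems of Greenleaf and Seeger \cite{GS} on fold singularities and a Carleson--Sj\"olin estimate. The two codimensions and several ranges of $n$ are handled separately. Later, Huang, Wang, and Zhang \cite{HWZ} treated eigenfunctions in every codimension under the stronger hypothesis $V\in L^{\frac n2}(M)\cap\mathcal{K}(M)$, with a possible logarithmic loss when $n\geq 5$, $k>\frac n2$, and $q<2.3$. They compare the spectral projections of $H_V$ and $-\Delta_g$ in five frequency regimes, and add a resolvent argument and, in high codimension, an induction on the dimension of the submanifold.

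We shall show directly that a restriction estimate for $V\equiv 0$ implies the same estimate for $H_V$.

\begin{theorem}\label{main}
Assume \eqref{potential}, and let $2\leq q<\infty$ satisfy $\frac kq>\frac{n-4}{2}$. Let $A(\lambda)=\lambda^\delta(\log(2+\lambda))^\nu$, where
\begin{align}\label{delta}
    \nu\geq 0,\qquad \delta>0,\qquad \delta\geq\frac{n-1}{2}-\frac kq,
\end{align}
and suppose that
\begin{align}\label{hypothesis}
    \|\Pi_j\|_{L^2(M)\to L^q(\Sigma)}\lesssim A(j),\qquad j=1,2,\dots.
\end{align}
Then for all $\lambda\geq 1$ and $u\in\Dom(H_V)$,
\begin{align}\label{conclusion}
    \|u\|_{L^q(\Sigma)}\leq C_V\lambda^{-1}A(\lambda)Q_\lambda(u).
\end{align}
\end{theorem}

The restriction of $u$ to $\Sigma$ means the limit in $L^q(\Sigma)$ of the smooth functions $e^{\epsilon\Delta_g}u$ as $\epsilon\to 0$, and the proof shows that this limit exists. It is the pointwise restriction when $u$ is continuous, and it agrees with the usual Sobolev trace.

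\begin{corollary}\label{BPtheorems}
Assume \eqref{potential}, and let $\lambda\geq 1$ and $u\in\Dom(H_V)$.
\begin{enumerate}
    \item If $n=2$, then
    \begin{align*}
        \|u\|_{L^q(\Sigma)}\leq C_V\lambda^{\delta(q,1)-1}Q_\lambda(u),\qquad 2\leq q\leq\infty,
    \end{align*}
    where $u$ is taken to be continuous if $q=\infty$.
    \item If $n=2$ and $\Sigma$ has nonvanishing geodesic curvature, then
    \begin{align*}
        \|u\|_{L^q(\Sigma)}\leq C_V\lambda^{\frac13-\frac1{3q}-1}Q_\lambda(u),\qquad 2\leq q\leq 4.
    \end{align*}
    \item If $n\in\{3,4\}$ and $2\leq q<\infty$, or if $n\geq 5$ and $2\leq q<\frac{2k}{n-4}$, then
    \begin{align*}
        \|u\|_{L^q(\Sigma)}\leq C_V\lambda^{\delta(q,k)-1}(\log(2+\lambda))^{\nu(q,k)}Q_\lambda(u).
    \end{align*}
    \item If $n=3$ and $\Sigma$ is a geodesic segment or a curve with nonvanishing geodesic curvature, then
    \begin{align*}
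        \|u\|_{L^2(\Sigma)}\leq C_V\lambda^{-\frac12}Q_\lambda(u).
    \end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
The case $q=\infty$ of (1) follows from \eqref{ambient}. In each of \eqref{BGT}, \eqref{curved}, and \eqref{nolog}, the power of $j$ is positive and at least $\frac{n-1}{2}-\frac kq$, so Theorem \ref{main} gives all the other cases.
\end{proof}

By \eqref{equivalent}, parts (1) and (2) are Theorems 1.1 and 1.2 of \cite{BP}. Parts (3) and (4) contain Theorems 1.3 and 1.4 of \cite{BP}, because every exponent allowed there is finite and satisfies $q\geq 2$ and $\frac kq\geq\frac{n-3}{2}$. In contrast with those theorems, (3) reaches $q=2$ in every dimension, includes codimension three, and has no logarithm other than the one in \eqref{BGT}.

If $V$ lies in both critical classes, the eigenfunction estimates hold for all exponents. The next statement contains \cite[Corollary 1.5]{BP} and is deduced in the same way. It also shows that the loss in \cite{HWZ} mentioned above does not occur in codimension at most three.

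\begin{corollary}\label{eigenfunctions}
Let $n\geq 3$, $k\geq n-3$, and $V\in L^{\frac n2}(M)\cap\mathcal{K}(M)$. If $H_Ve_\lambda=\lambda^2e_\lambda$ with $\lambda\geq 1$, then
\begin{align*}
    \|e_\lambda\|_{L^q(\Sigma)}\leq C_V\lambda^{\delta(q,k)}(\log(2+\lambda))^{\nu(q,k)}\|e_\lambda\|_{L^2(M)},\qquad 2\leq q\leq\infty.
\end{align*}
\end{corollary}

\begin{proof}
Let $q_1=\frac{2n}{n-1}$. Since $(n-3)(n-1)>n(n-4)$, we have $\frac{k}{q_1}>\frac{n-4}{2}$, and Corollary \ref{BPtheorems}(3) covers $2\leq q\leq q_1$. For Kato potentials $e_\lambda$ is continuous, and $\|e_\lambda\|_{L^\infty(M)}\leq C_V\lambda^{\frac{n-1}{2}}\|e_\lambda\|_{L^2(M)}$ by \cite[Corollary 1.4]{BSS}. H\"older's inequality now gives the range $q_1\leq q\leq\infty$, where $\delta(q,k)=\frac{n-1}{2}-\frac kq$ and $\nu(q,k)=0$.
\end{proof}

\subsection*{Outline of the work}
We invert $-\Delta_g-\lambda^2$, up to a harmless error, by a sum of operators $T_r$ made from the wave propagator at dyadic times $t\approx r$. The difficulty is to sum the terms $T_r(Vu)$ with $\lambda^{-1}\leq r\leq 1$. On $L^{\frac{2(n+1)}{n+3}}(M)$, composing \eqref{hypothesis} with the dual of \eqref{Sogge} gives a bound of the right size for each $r$, but with no decay. On $L^1(M)$, the size of the kernel alone gives a bound of the right size with an extra factor $(\lambda r)^{-\delta}$. We place $Vu$ in the intermediate space $L^{\frac{2n}{n+2}}(M)$, whatever $q$ is, and interpolate with the target $L^q(\Sigma)$ held fixed. In this way the oscillatory integral analysis behind \eqref{BGT} never has to be repeated.

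The individual tools are known. The perturbation scheme is that of \cite{BSS,BHSS,BP}, and the dyadic decomposition in time is that of Bourgain, Shao, Sogge, and Yao \cite{BSSY}. Interpolating spectral and pointwise bounds for dyadic pieces goes back to Tomas \cite{Tomas}. The composition of two cluster estimates appears in \cite{BSSY,Cuenin}, and for submanifolds in \cite[\S3]{BP2} and \cite[\S3]{HWZ}. The $L^1(M)\to L^q(\Sigma)$ bound is the device used for surfaces in \cite[\S4]{BP}, and for $n=2$ our proof is a dyadic version of that one. The simplification comes from using this bound as an interpolation endpoint in every dimension.

In \S\ref{S:Hadamard} we derive the kernel bound. In \S\ref{S:reductions} we reduce Theorem \ref{main} to Proposition \ref{key}, which is proved in \S\ref{S:proof}. Some remarks are collected in \S\ref{S:remarks}.

\subsection*{Notation}
By $X\lesssim Y$ we mean $X\leq CY$, where $C$ is independent of $\lambda$, $r$, $j$, and the functions being estimated, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Constants that also depend on the potential are written $C_V$. We abbreviate $\|f\|_p=\|f\|_{L^p(M)}$ and $\|T\|_{p\to q}=\|T\|_{L^p(M)\to L^q(\Sigma)}$. From now on $r$ ranges over the dyadic numbers $1,\frac12,\frac14,\dots$.

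\section{Review of the Hadamard Parametrix}\label{S:Hadamard}
For $a\in\mathbb{R}$, let $\chi_+^a(z)=z_+^a/\Gamma(a+1)$, defined as a distribution by analytic continuation when $a\leq -1$. If $\psi$ ranges over a bounded subset of $C_0^\infty(\mathbb{R})$, then
\begin{align}\label{Fourier}
    \left|\int\chi_+^a(z)\psi(z)e^{i\omega z}\:dz\right|\lesssim(1+|\omega|)^{-a-1},\qquad\omega\in\mathbb{R}.
\end{align}
Indeed, the Fourier transform of $\chi_+^a$ is homogeneous of degree $-a-1$, so it is the sum of a compactly supported distribution and a function that is $O((1+|\omega|)^{-a-1})$. Multiplication by $\psi$ convolves it with a Schwartz function.

Fix $0<t_0\leq 1$ smaller than the injectivity radius of $M$. For $0<t<t_0$, the kernel of $\frac{\sin tP}{P}$ is supported in $d_g(x,y)\leq t$. On the set $d_g(x,y)\leq t_0$ it is given by the Hadamard parametrix (see \cite[\S17.4]{Hormander} or \cite[\S2.4 and \S3.1]{Sogge14}),
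\begin{align}\label{Hadamard}
    \frac{\sin tP}{P}(x,y)=\sum_{l=0}^L\alpha_l(x,y)\,\chi_+^{l-\frac{n-1}{2}}\big(t^2-d_g(x,y)^2\big)+R(t,x,y).
\end{align}
The $\alpha_l$ are smooth, and we fix $L$ so large that $R$ and $\partial_tR$ are continuous and bounded.

Given $b\in C_0^\infty((0,t_0))$, define
\begin{align}\label{Tr}
    T_r=T_r^b=\int_0^\infty b(t/r)e^{i\lambda t}\,\frac{\sin tP}{P}\:dt.
\end{align}
This is a Schwartz function of $P$, so its kernel is smooth. The following standard size estimate is our only use of \eqref{Hadamard}.

\begin{lemma}\label{kernel}
For all $\lambda\geq 1$ and $r\leq 1$,
\begin{align*}
    |T_r(x,y)|\lesssim r^{2-n}(1+\lambda r)^{\frac{n-3}{2}}\,\mathbf{1}_{d_g(x,y)\leq r}.
\end{align*}
\end{lemma}

\begin{proof}
Write $d_g(x,y)=rD$. The kernel vanishes unless $D\leq t_0$. The substitution $t=r(z+D)$ gives $t^2-r^2D^2=r^2(z+2D)z$, and hence, by homogeneity,
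\begin{align*}
    \int b(t/r)e^{i\lambda t}\chi_+^a(t^2-r^2D^2)\:dt=r^{2a+1}e^{i\lambda rD}\int\chi_+^a(z)\,b(z+D)(z+2D)^a\,e^{i\lambda rz}\:dz.
\end{align*}
Since $b$ is supported away from $0$, the functions $b(z+D)(z+2D)^a$ with $0\leq D\leq t_0$ form a bounded subset of $C_0^\infty(\mathbb{R})$. By \eqref{Fourier} with $a=l-\frac{n-1}{2}$, the $l$th term of \eqref{Hadamard} contributes $O(r^{2l+2-n}(1+\lambda r)^{\frac{n-3}{2}-l})$. The remainder contributes $O(r)$, and also $O(\lambda^{-1})$ after one integration by parts, hence $O(r(1+\lambda r)^{-1})$. As $r\leq 1$ and $n\geq 2$, all of these are within the stated bound.
\end{proof}

\section{Preliminary Reductions for Theorem \ref{main}}\label{S:reductions}
In this section and the next, the hypotheses of Theorem \ref{main} are in force. Set
\begin{align*}
    p_0=\frac{2n}{n+2},\qquad B(p)=A(\lambda)\lambda^{\frac np-\frac{n+3}{2}}.
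\end{align*}
We shall deduce the theorem from the following bounds, which do not involve $V$.

\begin{proposition}\label{key}
Fix $b\in C_0^\infty((0,t_0))$, and let $T_r$ be as in \eqref{Tr}. Then
\begin{align}
    \sum_{r<\lambda^{-1}}\|T_r\|_{p\to q}&\lesssim B(p), &&\text{if } 1\leq p\leq 2\text{ and }\frac np-\frac kq<2,\label{short}\\
    \|T_r\|_{2\to q}&\lesssim r^{\frac12}\lambda^{-1}A(\lambda), &&\text{if } \lambda^{-1}\leq r\leq 1,\label{L2}\\
    \sum_{\lambda^{-1}\leq r\leq 1}\|T_r\|_{p_0\to q}&\lesssim B(p_0).\label{long}
\end{align}
\end{proposition}

\subsection{A reproducing formula}
Choose $\rho\in C^\infty([0,\infty))$ that equals $1$ near $0$ and is supported in $[0,t_0)$. Put $\beta(t)=\rho(t)-\rho(2t)$. Then $\beta,\rho',\rho''\in C_0^\infty((0,t_0))$, and $\rho(t)=\sum_r\beta(t/r)$ for $t>0$. For $\tau\geq 0$, two integrations by parts give
\begin{align*}
    1=\int_0^\infty(\partial_t^2+\tau^2)\big(\rho(t)e^{i\lambda t}\big)\,\frac{\sin t\tau}{\tau}\:dt
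    =\int_0^\infty\big((\tau^2-\lambda^2)\rho+2i\lambda\rho'+\rho''\big)e^{i\lambda t}\,\frac{\sin t\tau}{\tau}\:dt.
\end{align*}
By the spectral theorem, every $v\in C^\infty(M)$ therefore satisfies
\begin{align}\label{reproducing}
    v=\sum_rT_r^\beta(-\Delta_g-\lambda^2)v+2i\lambda T_1^{\rho'}v+T_1^{\rho''}v.
\end{align}
The series converges uniformly on $M$, because $\frac{\sin tP}{P}w$ is bounded on $[0,1]\times M$ when $w$ is smooth.

\subsection{Reduction to Proposition \ref{key}}
The assumption $\frac kq>\frac{n-4}{2}$ says that $p=2$ is allowed in \eqref{short}. We fix an exponent $p_1$ that is also allowed there, as follows. If $n=2$ we take $p_1=1$, and if $n\geq 5$ we take $p_1=2$. If $n=3,4$, we take $p_1\in[p_0,\frac n2)$ sufficiently close to $\frac n2$.

For $p\in\{p_0,p_1\}$, the exponent $s$ defined by $\frac1s=\frac1p-\frac2n$ lies in the range of \eqref{ambient}, and $\sigma(s)-1=\frac{n+1}{2}-\frac np$. By H\"older's inequality,
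\begin{align}\label{Vu}
    B(p)\|Vu\|_p\leq B(p)\|V\|_{\frac n2}\|u\|_s\leq C_V\lambda^{-1}A(\lambda)Q_\lambda(u),\qquad p\in\{p_0,p_1\}.
\end{align}

Now suppose that $v,f,h$ are smooth and $(-\Delta_g-\lambda^2)v=f-h$. We insert this in \eqref{reproducing}. The last two terms there are estimated by \eqref{L2} with $r=1$. For the terms $T_r^\beta f$ we use \eqref{L2} and the case $p=2$ of \eqref{short}, noting that $B(2)\leq\lambda^{-1}A(\lambda)$. For the terms $T_r^\beta h$ we use \eqref{long} and the case $p=p_1$ of \eqref{short}. The result is
\begin{align}\label{apriori}
    \|v\|_{L^q(\Sigma)}\lesssim\lambda^{-1}A(\lambda)\big(\lambda\|v\|_2+\|f\|_2\big)+B(p_0)\|h\|_{p_0}+B(p_1)\|h\|_{p_1}.
\end{align}

Given $u\in\Dom(H_V)$, we may apply this with
\begin{align*}
    v=e^{\epsilon\Delta_g}u,\qquad f=e^{\epsilon\Delta_g}(H_V-\lambda^2)u,\qquad h=e^{\epsilon\Delta_g}(Vu).
\end{align*}
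The heat semigroup is strongly continuous on $L^p(M)$ for $1\leq p<\infty$. Hence \eqref{apriori}, applied to differences, shows that $e^{\epsilon\Delta_g}u$ converges in $L^q(\Sigma)$ as $\epsilon\to 0$. Passing to the limit in \eqref{apriori} and using \eqref{Vu}, we obtain \eqref{conclusion}.

\section{Proof of Theorem \ref{main}}\label{S:proof}
It remains to prove Proposition \ref{key}. We estimate $T_r$ once through its kernel and once through its multiplier.

\begin{lemma}\label{physical}
If $1\leq p\leq 2$ and $r\leq 1$, then
\begin{align*}
    \|T_r\|_{p\to q}\lesssim r^{2-\frac np+\frac kq}(1+\lambda r)^{\frac{n-3}{2}}.
\end{align*}
\end{lemma}

\begin{proof}
A ball of radius $r$ has volume $O(r^n)$ and meets $\Sigma$ in a set of $k$-dimensional measure $O(r^k)$. H\"older's inequality, followed by Minkowski's inequality in $L^{q/p}(\Sigma)$, gives
\begin{align*}
    \bigg\|\int_{d_g(\cdot,y)\leq r}|f(y)|\:dy\bigg\|_{L^q(\Sigma)}
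    \lesssim r^{n-\frac np}\bigg\|\int_{d_g(\cdot,y)\leq r}|f(y)|^p\:dy\bigg\|_{L^{q/p}(\Sigma)}^{\frac1p}
    \lesssim r^{n-\frac np+\frac kq}\|f\|_p.
\end{align*}
Now apply Lemma \ref{kernel}.
\end{proof}

\begin{lemma}\label{spectral}
Let $p_c=\frac{2(n+1)}{n+3}$. If $\lambda^{-1}\leq r\leq 1$, then
\begin{align*}
    \|T_r\|_{2\to q}\lesssim r^{\frac12}\lambda^{-1}A(\lambda)\qquad\text{and}\qquad\|T_r\|_{p_c\to q}\lesssim B(p_c).
\end{align*}
\end{lemma}

\begin{proof}
Let $N=\delta+\nu+2$ and $W=(1+r|P-\lambda|)^{-N}$. In terms of the Schwartz function $\phi(\omega)=\int b(t)e^{i\omega t}\:dt$, we have $T_r=m(P)$ with
\begin{align*}
    m(\tau)=\frac{r}{2i\tau}\big(\phi(r(\lambda+\tau))-\phi(r(\lambda-\tau))\big).
\end{align*}
This multiplier satisfies
\begin{align*}
    |m(\tau)|\lesssim r\lambda^{-1}(1+r|\tau-\lambda|)^{-2N},\qquad\tau\geq 0.
\end{align*}
For $\tau\geq\frac\lambda2$ the bound is immediate, and for $\tau\leq\frac\lambda2$ the mean value theorem gives $|m(\tau)|\lesssim r^2(1+r\lambda)^{-2N-1}$, which suffices. Consequently
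\begin{align}\label{factor}
    T_r=r\lambda^{-1}WUW,
\end{align}
where $U$ is a function of $P$ with $\|U\|_{L^2(M)\to L^2(M)}\lesssim 1$.

Since $r\geq\lambda^{-1}$, we have $j/\lambda\leq 1+r|j-\lambda|$, and so $A(j)\leq A(\lambda)(1+r|j-\lambda|)^{\delta+\nu}$. By \eqref{hypothesis}, the Cauchy--Schwarz inequality, and orthogonality, every smooth $f$ satisfies
\begin{align}\label{W1}
    \begin{split}
    \|Wf\|_{L^q(\Sigma)}&\lesssim\sum_{j\geq 1}A(j)(1+r|j-\lambda|)^{-N}\|\Pi_jf\|_2\\
    &\leq A(\lambda)\Big(\sum_{j\geq 1}(1+r|j-\lambda|)^{-2}\Big)^{\frac12}\|f\|_2\lesssim r^{-\frac12}A(\lambda)\|f\|_2.
    \end{split}
\end{align}
The same computation applies with \eqref{Sogge} in place of \eqref{hypothesis}, at the exponent $p_c'=\frac{2(n+1)}{n-1}$, for which $\sigma(p_c')=\frac{n}{p_c}-\frac{n+1}{2}\in(0,1)$. By duality it gives
\begin{align}\label{W2}
    \|Wf\|_2\lesssim r^{-\frac12}\lambda^{\frac{n}{p_c}-\frac{n+1}{2}}\|f\|_{p_c}.
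\end{align}
The first claim follows from \eqref{factor}, \eqref{W1}, and $\|Wf\|_2\leq\|f\|_2$. The second follows from \eqref{factor}, \eqref{W1}, and \eqref{W2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $\frac np-\frac kq<2$, the bounds in Lemma \ref{physical} for $r<\lambda^{-1}$ sum geometrically. By \eqref{delta},
\begin{align*}
    \sum_{r<\lambda^{-1}}\|T_r\|_{p\to q}\lesssim\lambda^{\frac np-\frac kq-2}\leq\lambda^{\delta+\frac np-\frac{n+3}{2}}\leq B(p).
\end{align*}
This is \eqref{short}, and \eqref{L2} is part of Lemma \ref{spectral}.

For \eqref{long}, let $\lambda^{-1}\leq r\leq 1$. Lemma \ref{physical} with $p=1$ and \eqref{delta} give
\begin{align*}
    \|T_r\|_{1\to q}\lesssim\lambda^{\frac{n-3}{2}}r^{\frac kq-\frac{n-1}{2}}\leq\lambda^{\frac{n-3}{2}}r^{-\delta}\leq(\lambda r)^{-\delta}B(1),
\end{align*}
while $\|T_r\|_{p_c\to q}\lesssim B(p_c)$ by Lemma \ref{spectral}. We have $\frac1{p_0}=\theta+\frac{1-\theta}{p_c}$ with $\theta=\frac{2}{n(n-1)}\in(0,1]$, so the Riesz--Thorin theorem yields
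\begin{align*}
    \|T_r\|_{p_0\to q}\lesssim(\lambda r)^{-\theta\delta}B(1)^\theta B(p_c)^{1-\theta}=(\lambda r)^{-\theta\delta}B(p_0).
\end{align*}
Since $\theta\delta>0$, summing over the dyadic $r\geq\lambda^{-1}$ gives \eqref{long}. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\section{Some remarks and related questions}\label{S:remarks}
\subsection{Sharpness}
The condition $\frac kq>\frac{n-4}{2}$ in Theorem \ref{main} is necessary, apart from its endpoint. For $V\equiv 0$ and fixed $\lambda$, \eqref{conclusion} says that restriction maps $H^2(M)$ to $L^q(\Sigma)$. Testing on bump functions of width $\epsilon\to 0$ centered on $\Sigma$ then forces $\epsilon^{k/q}\lesssim\epsilon^{(n-4)/2}$. This obstruction does not apply to exact eigenfunctions, for which we refer to \cite{HWZ}. The power $\frac12$ of the logarithm in Corollary \ref{BPtheorems}(3) at $(q,k)=(2,n-2)$ cannot be lowered in general, even when $V\equiv 0$, by recent examples of Wang and Zhang \cite{WZ26}.

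\subsection{Shrinking spectral windows}
We have considered the estimates that hold on every compact manifold. On manifolds of nonpositive curvature and on tori, \cite[Theorems 1.6 and 1.7]{BP} give improvements for spectral windows of length $o(1)$. These require the wave propagator for long times, and we do not reprove them here.

\end{document}
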